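\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\textup{loc}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A sharp orbit theorem for Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
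\maketitle

\begin{abstract}
We prove a version of Sussmann's theorem for arbitrary finite families of vector fields whose derivatives have all exponential moments. Almost every orbit is a rectifiable topological manifold (after multiplication by a line, if its dimension is four), tangent to the smallest invariant distribution containing the fields. No single exponential moment suffices: two divergence-free fields can then span an invariant distribution of rank two and still connect any two points of $\R^n$.
\end{abstract}

\section{Introduction and main results}

Let $\P=\{Y_1,\dots,Y_q\}$ be a family of continuous, complete vector fields on $\R^n$ with unique integral curves, and let $P_x$ be the span of their values at $x$. For a word $w=(j_1,\dots,j_N)$ and $s\in\R^N$ put
\[
g^w_s:=e^{s_NY_{j_N}}\circ\dots\circ e^{s_1Y_{j_1}}.
\]
These maps form a group $G$. The \emph{orbit} $\O^x:=Gx$ carries the finest topology $\tau$ for which all the \emph{endpoint maps} $s\mapsto g^w_sx$ are continuous. This topology does not depend on the choice of $x$ in the orbit, it is at least as fine as the Euclidean one, and $G$ acts by $\tau$-homeomorphisms.

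For smooth vector fields, the theorem of Sussmann \cite{Su} and Stefan \cite{St} makes two assertions. Orbits are immersed submanifolds, and their tangent spaces form the smallest $G$-invariant distribution $S$ containing $P$. In particular, an invariant distribution is integrable. The theorems of Frobenius, Hermann \cite{He} and Chow--Rashevskii all follow from this.

Extensions to rough vector fields have mostly concerned these consequences, and so assume either involutivity or a bracket generating condition. Involutive distributions of constant rank were treated by Simi\'c \cite{Si} and Rampazzo \cite{Ra} in the Lipschitz class, and by Yao \cite{Ya} in the log-Lipschitz class. Montanari and Morbidelli \cite{MM} proved Hermann's theorem for Lipschitz families of variable rank. They asked whether some version of Sussmann's theorem survives at that regularity. For rough versions of the Chow--Rashevskii theorem see \cite{FGR,KST}, and for the commutativity of Sobolev flows see \cite{CT,BT}.

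Here we make no assumption on brackets, rank or divergence, and we determine how far below Lipschitz regularity Sussmann's theorem extends. The relevant scale is
\begin{equation}\label{E}
Y_j\in W^{1,1}_\loc,\qquad e^{\lambda|DY_j|}\in L^1_\loc(\R^n)\quad\text{for $j=1,\dots,q$.}
\end{equation}
If \eqref{E} holds for one $\lambda>0$, the fields are locally log-Lipschitz, so their integral curves are unique (see \cite[Appendix]{BN}). A measurable distribution $S$ is called \emph{invariant} if, for every $g\in G$, we have $Dg(x)S_x=S_{gx}$ for a.e.\ $x$. We write $T_y\O=V$ if some $\tau$-neighborhood $Z$ of $y$ satisfies $(Z-y)/r\to V$ as $r\to0$, locally in the Hausdorff distance.

\begin{theorem}\label{main}
Assume \eqref{E} for every $\lambda>0$. Then there is a smallest invariant measurable distribution $S$ containing $P$. For almost every $x\in\R^n$, with $k=k(x):=\dim S_x$, the following hold.
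\begin{itemize}
\item[(i)] If $k\ne4$, then $(\O^x,\tau)$ is a connected, second countable topological manifold of dimension $k$. If $k=4$, then $\O^x\times\R$ is such a manifold of dimension five. The inclusion $\O^x\to\R^n$ is locally an embedding.
\item[(ii)] The orbit $\O^x$ is countably $\Ha^k$-rectifiable, $\Ha^k$ is locally finite on $(\O^x,\tau)$, and
\[
T_y\O^x=S_y\qquad\text{for $\Ha^k$-a.e.\ $y\in\O^x$.}
\]
\end{itemize}
Moreover, a Borel set $E\subset\R^n$ is Lebesgue null if and only if $\Ha^{k(x)}(E\cap\O^x)=0$ for almost every $x$.
\end{theorem}

The second result shows that all exponential moments are needed.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $\lambda>0$. Let $\omega$ be a modulus of continuity with $\omega(r)/r\to\infty$ as $r\to0$. There are two $\Z^n$-periodic divergence-free vector fields $Y_1,Y_2$ on $\R^n$, satisfying \eqref{E} and having modulus of continuity $O(\omega)$, such that:
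\begin{itemize}
\item[(i)] each $e^{tY_j}$ preserves volume and is a smooth local diffeomorphism on an open set of full measure;
\item[(ii)] $P=\Span\{Y_1,Y_2\}$ is invariant and has rank two almost everywhere;
\item[(iii)] $\O^x=\R^n$ for every $x$.
\end{itemize}
\end{theorem}

Theorem \ref{main} gives a singular Frobenius theorem. It extends the result of \cite{MM}, for almost every orbit, to Sobolev fields with integrable structure coefficients.

\begin{corollary}\label{frob}
Assume \eqref{E} for every $\lambda>0$, and suppose that $[Y_i,Y_j]=\sum_lc_{ij}^lY_l$ a.e., with $c_{ij}^l\in L^1_\loc$. Then Theorem \ref{main} holds with $S=P$.
\end{corollary}

\begin{remark}
Some comments on the scope of these statements are in order.
\begin{itemize}
\item[(a)] The hypothesis of Theorem \ref{main} holds for locally Lipschitz fields. It also holds for fields in $W^{2,n}_\loc$, by Trudinger's inequality, and more generally when $DY_j$ is locally in $VMO$, by the John--Nirenberg inequality. Completeness can be arranged by multiplying the fields by positive smooth functions, which does not change the orbits.
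\item[(b)] For a.e.\ $x$, the orbit $\O^x$ is open in $\R^n$ if and only if $S_x=\R^n$ (see Lemma \ref{plaque}). This is a necessary and sufficient form of the Chow--Rashevskii theorem. It also shows that $k=4$ is not exceptional when $n\le4$.
\item[(c)] In the example of Theorem \ref{sharp} we have $S=P$. Thus the tangent formula and Sussmann's integrability criterion both fail, although the flows are classical and almost everywhere smooth.
\item[(d)] For $k=4<n$ we show that $\O^x$ is a locally contractible homology manifold, but we do not prove that it is a manifold. We also make no claim about the orbits in the exceptional null set, or about the existence of bi-Lipschitz charts.
\end{itemize}
\end{remark}

The next example shows that orbits need not be $C^1$, and that the exceptional set cannot be removed from Theorem \ref{main}(ii).

\begin{example}
Use coordinates $(s,x,z,w)$ in $\R^4$. Let $\theta$ be smooth and bounded, positive for $s>0$ and zero for $s\le0$, and put $\Theta(s)=\int_0^s\theta$. The orbits of
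\[
Y_1=\partial_s+\theta(s)f(x,z)\partial_w,\qquad Y_2=\theta(-s)\partial_x
\]
are the surfaces $\{z=z_0,\ w=w_0+\Theta(s)f(x,z_0)\}$. For $f=|x|$ the fields are locally Lipschitz and no orbit is $C^1$. Now take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and
\[
f(x,z)=\sum_{j\ge1}j^{-1/2}2^{-j}\chi(2^jz)\sin(2^jx).
\]
Then $|Df|\le C(1+\log^+|z|^{-1})^{1/2}$, so \eqref{E} holds for every $\lambda$. By Zygmund's theorem on lacunary series, $f(\cdot,0)$ is almost nowhere differentiable. Hence every open piece of $\O^0\cap\{s>0\}$ has infinite area.
\end{example}

Let us outline the proofs. Sussmann's argument rests on the inverse function theorem, which is unavailable here. We retain only a first order expansion, at a single point, of a $k$-parameter family $F_t$ of elements of $G$ (subsection \ref{s:reg}). The map $t\mapsto F_tx$ need not be injective, but a degree argument shows that its image is a neighborhood of $x$ in the orbit (subsection \ref{s:plaque}).

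In subsection \ref{s:enr} we integrate cohomology classes over the parameter $t$ to prove that the orbit is locally contractible. In subsection \ref{s:man} we identify it as a manifold. Quinn's obstruction vanishes because the orbit can be deformed to its tangent plane, and the flows supply the required general position. Homogeneity was used to propagate regularity from one point in the $C^1$ setting in \cite{RSS}.

Theorem \ref{sharp} is proved in Section \ref{s:sharp} by inserting many small rotations into a flow. The construction borrows from staircase laminates \cite{Fa} and from the local rotations used in conservative dynamics \cite{Bo}. Loss of Sobolev regularity for flows of Sobolev fields was shown earlier in \cite{Ja,ACM}.

\section{Proof of the orbit theorem}

\paragraph{Notation.} Throughout this section \eqref{E} holds for every $\lambda$. Open Euclidean balls are denoted by $B(x,r)$, and $D_r$ is the closed ball of radius $r$ about $0$ in $\R^k$.

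Let $\W$ be the class of continuous maps between Euclidean spaces that belong to $W^{1,p}_\loc$ for all $p<\infty$. These maps are locally H\"older continuous with every exponent less than one. They are differentiable a.e.\ and satisfy the area formula \cite{MaMi}. In particular, a map of class $\W$ on $\R^k$ sends null sets to $\Ha^k$-null sets, and balls to countably $\Ha^k$-rectifiable sets of finite measure.

Let $\W^\times$ consist of the homeomorphisms $g$ with $g,g^{-1}\in\W$. For such $g$ and compact $K$,
\[
\int_K|u\circ g|^p\le\|u\|_{L^{2p}(gK)}^p\,\|\det Dg^{-1}\|_{L^2(gK)}.
\]
By smooth approximation, $f\circ g\in\W$ whenever $f\in\W$, and the chain rule holds a.e. Thus $\W^\times$ is a group in each dimension.

A path $s\mapsto h_s\in G$, $s\in[0,1]$, is \emph{elementary} if $h_s=g^w_{\sigma(s)}$ for a word $w$ and an affine map $\sigma$. Pointwise products and inverses of elementary paths are elementary.

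\subsection{The distribution \texorpdfstring{$S$}{S} and regular points}\label{s:reg}

Estimates of the following kind are known \cite{BN,ANS}. We include the short proof.

\begin{lemma}\label{flow}
For every word $w$, the map $(s,x)\mapsto(s,g^w_sx)$ belongs to $\W^\times$.
\end{lemma}

\begin{proof}
It suffices to treat one field $Y$, which after a cutoff has compact support. Let $Y^\sigma$ be its mollifications, all supported in a ball $B$, and let $\phi_t$ be the flow of $Y^\sigma$. Put $a(t,x)=\bigl|\int_0^t|DY^\sigma|(\phi_sx)\,ds\bigr|$, so that $|D\phi_t|\le e^a$ and $\det D\phi_t\le e^{na}$. Fix $T>0$ and $p\ge2n$, and set $A=\sup_{|t|\le T}\int_Be^{pa(t,x)}dx$. The inequalities of Jensen and Cauchy--Schwarz give
\[
A\le\sup_{|s|\le T}\int_Be^{pT|DY^\sigma|}\det D\phi_{-s}
\le\Bigl(\int_Be^{2pT|DY|}\Bigr)^{1/2}A^{1/2}.
\]
Hence $A$ is bounded independently of $\sigma$. The time derivatives are bounded too. By uniqueness of integral curves, $\phi_t\to e^{tY}$ locally uniformly as $\sigma\to0$. The lemma follows, since the inverse is obtained by reversing time.
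\end{proof}

For $g\in G$ put $g^*Y_j(x):=Dg(x)^{-1}Y_j(gx)$. Choose a countable set $\Gamma\subset G$ for which
\begin{equation}\label{S}
S_x:=\Span\{g^*Y_j(x):g\in\Gamma,\ 1\le j\le q\}
\end{equation}
maximizes $\int e^{-|x|}\dim S_x\,dx$. The maximum is attained by the union of a maximizing sequence. Enlarge $\Gamma$ to a countable subgroup containing all $e^{tY_j}$ with rational $t$. By maximality, $g^*Y_j\in S$ a.e.\ for \emph{every} $g\in G$. The chain rule then shows that $S$ is invariant. Every invariant distribution containing $P$ contains $S$ a.e.

A \emph{$k$-frame} is a family
\[
F_t=\psi^k_{t_k}\circ\dots\circ\psi^1_{t_1},\quad t\in\R^k,
\qquad\text{where }\psi^i_r=g_i^{-1}e^{rY_{j_i}}g_i,\quad g_i\in\Gamma.
\]
There are countably many frames. We call $x$ \emph{regular} if:
\begin{itemize}
\item[(R1)] every $g\in\Gamma$ is differentiable at $x$ with invertible differential, so that \eqref{S} defines $S_x$;
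\item[(R2)] every endpoint map $s\mapsto g^w_sx$ belongs to $\W$ and has rank at most $\dim S_x$ a.e.;
\item[(R3)] the maps $t\mapsto hF_t^{\pm1}x$ belong to $\W$ for all frames $F$ and all $h\in\Gamma$.
\end{itemize}

\begin{lemma}\label{regular}
Almost every point is regular. If $x$ is regular and $k=\dim S_x$, there are a $k$-frame $F$ and a linear isomorphism $V:\R^k\to S_x$ such that
\begin{equation}\label{exp}
F_t^{\pm1}y=y\pm Vt+o(|t|+|y-x|)\qquad\text{as }(t,y)\to(0,x).
\end{equation}
\end{lemma}

\begin{proof}
All the conditions except the rank bound follow from Lemma \ref{flow} and Fubini's theorem. If $h$ is the composition of the first $i$ flows in $g^w_s$, then
\[
\partial_{s_i}g^w_sx=Dg^w_s(x)\,h^*Y_{j_i}(x)\in Dg^w_s(x)S_x
\]
for a.e.\ $(s,x)$. This gives the rank bound.

At a regular point choose a basis $g_i^*Y_{j_i}(x)$ of $S_x$, with $g_i\in\Gamma$. By continuity of $Y_j$, we have $e^{rY_j}z=z+rY_j(z_0)+o(|r|)$ as $(r,z)\to(0,z_0)$. The homeomorphism $g_i^{-1}$ is differentiable at $g_ix$ by (R1). Therefore
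\[
\psi_r^iy=y+r\,g_i^*Y_{j_i}(x)+o(|r|+|y-x|),
\]
and \eqref{exp} follows by composition.
\end{proof}

\subsection{A neighborhood of a regular point in its orbit}\label{s:plaque}

Fix a regular point $x$ and write $\O=\O^x$. If $k=0$, the orbit is a point, so assume $k\ge1$. After an affine change of coordinates, $x=0$ and $V$ is the inclusion $\R^k\subset\R^n$. Let $\pi:\R^n\to\R^k$ be the orthogonal projection. Choose $\delta>0$ so that the error in \eqref{exp} is at most $(|t|+|y|)/100$ for $|t|,|y|\le\delta$, and put
\[
\Phi(t):=F_t0,\qquad Z:=\Phi(D_\delta).
\]
On $D_\delta$ the map $\pi\Phi$ vanishes only at $0$, where it has local degree one. Moreover,
\begin{equation}\label{flat}
Z\cap\pi^{-1}(0)=\{0\},\qquad|z-\pi z|=o(|z|),\qquad\dist(v,Z)=o(|v|)
\end{equation}
for $z\in Z$ and $v\in\R^k$ tending to $0$. The next lemma replaces the constant rank theorem.

\begin{lemma}\label{trap}
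Let $h_s$ be an elementary path with $h_0=\id$ and $|h_sz-z|<\delta/4$ for all $z\in Z$ and $s\in[0,1]$. Then $h_10\in Z$.
\end{lemma}

\begin{proof}
Suppose that $p:=h_10\notin Z$. On $Q=D_\delta\times[0,1]$ let $H(t,s)=h_s\Phi(t)$. The bottom of $Q$ is mapped to $Z$. On the lateral boundary $|H|>\delta/2$, whereas $|p|<\delta/4$. Thus, for some $\rho>0$, we have $|H-p|>\rho$ on both of these sets. Define
\[
\Psi:\R^n\to\R^{k+1},\qquad\Psi(y)=\bigl(\pi h_1^{-1}y,\ |y-p|-\rho\bigr).
\]
On the top of $Q$, the first $k$ components of $\Psi H$ are $\pi\Phi(t)$. They vanish only at $t=0$, where the last component is $-\rho$. Hence $\Psi H|_{\partial Q}$ avoids the origin and crosses the negative last axis exactly once, with local degree $\pm1$. It follows that $\deg(\Psi H,Q,0)=\pm1$.

We can write $H=\mathcal E\circ\ell$, where $\mathcal E$ is an endpoint map at $0$ and $\ell$ is affine. By (R2) and Fubini's theorem, for a.e.\ $a$ the map $\mathcal E(a+\ell(\cdot))$ belongs to $\W$ and has rank at most $k$ a.e. Choose such an $a$ close to zero, and a smooth $\widetilde\Psi$ uniformly close to $\Psi$. Then $\widetilde\Psi\mathcal E(a+\ell(\cdot))$ still has nonzero degree, so its image contains a ball in $\R^{k+1}$. Its Jacobian vanishes a.e., which contradicts the area formula.
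\end{proof}

Choose $r_0<\delta/2$ so small that $F_t^{\pm1}F_{t'}$ moves every point of $Z$ by less than $\delta/8$ when $|t|,|t'|\le2r_0$. Put $U:=Z\cap B(0,r_0)$.

\begin{lemma}\label{plaque}
The set $U$ is $\tau$-open, and $\tau$ agrees with the Euclidean topology on $Z$. Furthermore,
\begin{equation}\label{inv}
F_t^{\pm1}U\subset Z\quad\text{for }|t|\le2r_0,
\qquad\O=\bigcup_{h\in\Gamma}hU,
\end{equation}
and $T_0\O=S_0$. If $k=n$, the orbit is open in $\R^n$.
\end{lemma}

\begin{proof}
Every point of $U$ has the form $\Phi(t')$ with $|t'|\le2r_0$. Lemma \ref{trap}, applied to $F_{st}^{\pm1}F_{st'}$, gives the inclusion in \eqref{inv}.

Suppose that $g^w_a0=\Phi(t')\in U$. For $b$ close to $a$ the same lemma applies to
\[
h_s=g^w_{a+s(b-a)}(g^w_a)^{-1}F_{st'}.
\]
It gives $g^w_b0\in Z$, and then $g^w_b0\in U$ by continuity. Thus $U$ is $\tau$-open. The set $Z$ is $\tau$-compact, so the two topologies agree on it.

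If $y=g^w_a0$, then $(g^w_b)^{-1}y\in U$ for all $b$ near $a$. Taking $b$ rational gives $y\in hU$ with $h\in\Gamma$. The tangent formula is \eqref{flat}. Finally, if $k=n$, then $Z$ contains a ball about $0$ because $\Phi$ has degree one.
\end{proof}

\subsection{Local contractibility}\label{s:enr}

Write $Z_r=Z\cap\overline{B(0,r)}$, always with $r$ small. We use \v Cech cohomology. As usual, ANR and ENR stand for absolute and Euclidean neighborhood retract.

\begin{lemma}\label{shape}
With $C=4^n$ and $r$ sufficiently small, every continuous map from $Z_{Cr}$ to an ANR is null-homotopic on $Z_r$.
\end{lemma}

\begin{proof}
\emph{Step 1. For every abelian group $\Lambda$ and every $j\ge1$, the restriction map $H^j(Z_{4r};\Lambda)\to H^j(Z_r;\Lambda)$ is zero.}

Let $\beta\in H^j(Z_{4r};\Lambda)$. It vanishes on a neighborhood of $0$. By \eqref{flat}, it therefore vanishes on $Z_{4r}\cap\{|\pi z|\le2\rho\}$ for some $\rho<r/2$. Let $u$ generate $H^k(\R^k,\{|v|\ge\rho\};\Z)$, and put $Z'=Z_{4r}\cap\{|\pi z|\ge\rho\}$. Then
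\begin{equation}\label{cup}
\beta\smile\pi^*u=0\qquad\text{in }H^{j+k}(Z_{4r},Z';\Lambda).
\end{equation}
By \eqref{exp} and \eqref{inv}, the formula $A(z,t)=F_t^{-1}z$ defines a map of pairs
\[
A:Z_r\times(D_{2r},\partial D_{2r})\longrightarrow(Z_{4r},Z').
\]
For $|t|=2r$, the segment from $\pi A(z,t)$ to $-t$ avoids $\{|v|<\rho\}$. Hence $A^*\pi^*u=1\times u'$, where $u'$ generates $H^k(D_{2r},\partial D_{2r})$. Also $A^*\beta=\beta|_{Z_r}\times1$, since $A(z,0)=z$. Pulling back \eqref{cup} gives $\beta|_{Z_r}\times u'=0$. The cross product with $u'$ is an isomorphism, so $\beta|_{Z_r}=0$.

\smallskip
\emph{Step 2. If $f$ maps $Z_{4r}$ to a CW complex, then $f|_{Z_r}$ lifts to the universal cover of one component.}

Put $K=\Phi(D_{2r})$. This set is connected, and $Z_r\subset K\subset\Phi(D_{3r})\subset Z_{4r}$. Lift $f\Phi|_{D_{3r}}$ to a map $\sigma$ into the universal cover. For $z\in K$ consider
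\[
a_z:D_{3r}\to\R^k,\qquad a_z(t)=\pi F_t^{-1}z.
\]
By \eqref{flat} and \eqref{inv}, its zeros are exactly the solutions of $\Phi(t)=z$, and none lies on $\partial D_{3r}$. On this compact zero set, $\sigma$ takes finitely many values, all in the fiber over $f(z)$. For a point $p$ of that fiber, let $m(z,p)$ be the degree of $a_z$ on an isolating neighborhood of the zeros with $\sigma(t)=p$.

By stability of the degree, for $z$ near a given point the function $m$ is constant along each sheet over an evenly covered neighborhood. So the number of $p$ with $m(z,p)\ne0$ is locally constant on $K$. At $z=0$ it equals one. It therefore equals one on all of $K$, and the unique such $p$ defines a continuous lift of $f|_K$.

\smallskip
\emph{Step 3.} An ANR has the homotopy type of a CW complex. Use Step 2 to pass to a simply connected target. For a map into a $(j-1)$-connected complex, $j\ge2$, the obstruction to lifting it up to homotopy to the $j$-connected cover is a class in $H^j(\,\cdot\,;\pi_j)$. By Step 1, this class vanishes after the radius is divided by four. After $n$ such divisions in all, the map factors up to homotopy through an $n$-connected complex. Since $Z_r$ is a compactum of dimension at most $n$, the map is null-homotopic on $Z_r$.
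\end{proof}

\begin{lemma}\label{enr}
The set $U$ is an ENR, and $Z_r$ is contractible in $Z_{2Cr}$ for small $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{shape} and the transitivity of $G$, every neighborhood $V$ of any point of $U$ contains a compact neighborhood $W$ that is contractible in each open subset of $\R^n$ containing $V$. Such a contraction extends to a Euclidean neighborhood of $W$.

Let $N_\alpha$ be the $\alpha$-neighborhood of $Z$ in $\R^n$. All maps below take values near a fixed compact subset of $U$. A finite cover by sets $W$ gives the following property. For every $\theta>0$ there is $\theta'>0$, and then for every $\alpha>0$ there is $\alpha'>0$, such that a map of a sphere into $N_{\alpha'}$ of diameter less than $\theta'$ extends to a map of the ball into $N_\alpha$ of diameter less than $\theta$. Note that $\theta'$ does not depend on $\alpha$.

Let $f$ map a closed ball of dimension $j\le n+1$ into $N_\eta$, and its boundary into $Z$. Triangulate the ball finely and move the images of the vertices to nearest points of $Z$. Extend over the skeleta using the preceding property with a chain $\alpha_0\ll\dots\ll\alpha_j=\alpha$, keeping $f$ on the boundary. If $\eta\le\eta(\theta)$, this gives, for \emph{every} $\alpha>0$, a map into $N_\alpha$ that is $\theta$-close to $f$.

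Repeat this with $\theta/2,\theta/4,\dots$, each time taking $\alpha$ small enough for the next step and letting $\alpha\to0$. The maps converge to a map into $Z$ with the same boundary values, within $2\theta$ of $f$. Applying this to conical extensions shows that small spheres of dimension at most $n$ bound small balls in $U$. A locally compact subset of $\R^n$ with this property is an ENR \cite[Chapter V]{Bor}.

For the last assertion, apply Lemma \ref{shape} to the inclusion of $Z_{Cr}$ in the ANR $U\cap B(0,2Cr)$.
\end{proof}

\begin{lemma}\label{retr}
There is a continuous map $\varrho$ from a neighborhood of $0$ in $\R^n$ to $Z$, equal to the identity on $Z$, such that
\[
|\varrho(p)-p|\le C'\dist(p,Z)+o(|p|)\qquad\text{as }p\to0.
\]
\end{lemma}

\begin{proof}
Let $y=\Phi(t)$ be near $0$ and let $s$ be small. By \eqref{exp}, $F_t^{-1}$ maps $Z\cap B(y,s)$ into $Z_{s'}$ with $s'=2s+o(|y|)$. Contract this set in $Z_{2Cs'}$ and apply $F_t$. We find that
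\begin{equation}\label{contr}
Z\cap B(y,s)\quad\text{is contractible in}\quad Z\cap B\bigl(y,C_1s+o(|y|)\bigr).
\end{equation}
Triangulate $\R^n\setminus Z$ by simplices whose diameters do not exceed their distances from $Z$. Near $0$, send each vertex to a nearest point of $Z$, and extend over the skeleta with values in $Z$. On each simplex choose an extension whose diameter exceeds the infimum by at most the diameter of the simplex. Then $n$ applications of \eqref{contr} give the estimate. Local contractibility of $U$ shows that the map extends continuously by the identity to $Z$.
\end{proof}

\subsection{Recognition of the orbit as a manifold}\label{s:man}

A \emph{generalized $d$-manifold} is an ENR whose local homology groups at every point are those of $\R^d$. It is \emph{resolvable} if it is the image of a $d$-manifold under a proper cell-like map. We use three known results.
\begin{itemize}
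\item[(T1)] Generalized manifolds of dimension at most two are manifolds \cite[\S V.16]{Br}.
\item[(T2)] (Quinn \cite{Qu}.) A connected generalized manifold $X$ of dimension $d\ge4$ has an integer index $i(X)$. The index is unchanged on passing to a nonempty connected open subset or to $X\times\R$. It equals one if and only if $X$ is resolvable.
\item[(T3)] (Halverson and Repov\v s \cite{HR}; see also \cite[Theorem 5.13]{HR2}.) Let $X$ be a resolvable generalized $d$-manifold, $d\ge4$. Suppose that, for every finite graph $K$ and every map $f:K\to X$, the constant homotopy of $f$ can be uniformly approximated by maps $f':K\times[0,1]\to X$ with
\[
f'(K\times\{0\})\cap f'(K\times\{1\})=\varnothing,
\qquad\dim f'(K\times[0,1])\le d-2.
\]
Then $X\times\R$ is a manifold.
\end{itemize}

\begin{lemma}\label{index}
The set $U$ is a generalized $k$-manifold. If $k\ge4$, its component containing $0$ has index one.
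\end{lemma}

\begin{proof}
For $z\in Z$ and $v\in\R^k$ near $0$, consider the maps and homotopies
\begin{equation}\label{hom}
\pi z,\qquad\varrho(v),\qquad\varrho\bigl((1-\theta)z+\theta\pi z\bigr),
\qquad(1-\theta)v+\theta\pi\varrho(v),
\end{equation}
where $\theta\in[0,1]$. By \eqref{flat} and Lemma \ref{retr}, they move their arguments by $o(|z|)$ or $o(|v|)$. So the germs at $0$ of the pairs $(U,U\setminus\{0\})$ and $(\R^k,\R^k\setminus\{0\})$ are homotopy equivalent. This gives the local homology at $0$, and transitivity gives it at every other point.

To compute the index, we join $U$ to its tangent plane. For small $s_0$ let $M$ be the set of $(v,s)\in B(0,1)\times(-s_0,s_0)$ such that
\[
sv\in Z\ \text{ if }s>0,\qquad v\in\R^k\ \text{ if }s\le0.
\]
By \eqref{flat}, $M$ is locally compact. Its part $s>0$ is homeomorphic to an open subset of $U\times\R$, and its part $s<0$ is open in $\R^{k+1}$.

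On the level $s>0$, conjugate the maps \eqref{hom} by the dilation $v\mapsto sv$. As $s\downarrow0$ their displacements tend uniformly to zero, so they extend continuously by the identity to $s\le0$. The extended maps preserve $s$. Near any point $p=(v,0)$ of $M$ they therefore give a homotopy equivalence between the germs of $(M,M\setminus\{p\})$ and $(\R^{k+1},\R^{k+1}\setminus\{p\})$, fixing $p$. Thus $M$ is locally contractible at $p$ and has the local homology of $\R^{k+1}$ there.

It follows that $M$ is a generalized $(k+1)$-manifold. The segment $v=0$ connects its Euclidean part to an open subset of $U\times\R$ meeting $\{0\}\times\R$. Now apply (T2).
\end{proof}

\begin{lemma}\label{manifold}
If $k\ne4$, then $\O$ is a topological $k$-manifold.
\end{lemma}

\begin{proof}
By transitivity, it suffices to find one Euclidean neighborhood.

\smallskip
\emph{Step 1. Splitting off a line.} Let $\psi_r=\psi^1_r$ be the first flow in the frame. For small $\e>0$ put $u(z)=\int_0^\e(\psi_rz)_1\,dr$. The derivative of $u$ along the flow is $(\psi_\e z)_1-z_1$, which is bounded below by a positive constant near $0$. By \eqref{inv}, the map $(z,r)\mapsto\psi_rz$ is a homeomorphism from $\Sigma\times(-c,c)$ onto an open neighborhood $U_0$ of $0$ in $U$. Here $\Sigma$ is a small relatively open part of $U\cap\{u=u(0)\}$. The projection $U_0\to\Sigma$ is locally H\"older continuous with every exponent less than one, because $u$ and $\psi$ are.

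The space $\Sigma$ is a retract of $U_0$. By the K\"unneth formula it is a generalized $(k-1)$-manifold, and we may take it connected. For $k\le3$ the lemma follows from (T1). For $k\ge5$, Lemma \ref{index} and (T2) show that $\Sigma$ is resolvable, and it remains to check the condition in (T3).

\smallskip
\emph{Step 2. General position.} We use two observations. By Lemma \ref{flow}, a set parametrized through compositions of flows by $j$ real parameters has Hausdorff dimension at most $j$. On the other hand, $\pi\Phi(D_r)$ contains a ball for every small $r$. So a set of Hausdorff dimension at most three omits $\Phi(t)$ for some arbitrarily small $t$.

Let $f:K\to\Sigma\subset U_0$ be a map of a finite graph. The sets $g\Phi(D_r)$ form a neighborhood basis at $g0$. After subdividing $K$ finely, we can therefore approximate $f$ by a map into $U_0$, still called $f$, that on each edge $e$ is a short path
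\[
f(\kappa)=h^e_\kappa0,\qquad\kappa\in e,
\]
with $h^e$ elementary. The compact set $\Xi=\{\psi_rf(\kappa):|r|\le2c,\ \kappa\in K\}$ has Hausdorff dimension at most two. It contains every point of $U_0$ having the same projection to $\Sigma$ as a point of $f(K)$.

For each vertex $v$ choose $h^v\in G$ with $h^v0=f(v)$, and a small $t_v$ with $\Phi(t_v)\notin(h^v)^{-1}\Xi$. Put $a^v_s=h^vF_{st_v}(h^v)^{-1}$, so that $a^v_1f(v)\notin\Xi$. Next, for each edge $e$ choose a much smaller $t_e$ such that the map $c_e(\kappa,s)=h^e_\kappa\Phi(st_e)$ satisfies
\begin{equation}\label{avoid}
c_e(\kappa,1)\notin\Xi,\qquad a^v_sc_e(v,1)\notin\Xi,\qquad a^v_1c_e(v,s)\notin\Xi
\end{equation}
for all $\kappa\in e$, all $s\in[0,1]$ and both endpoints $v$ of $e$. The first two conditions ask $\Phi(t_e)$ to avoid sets of Hausdorff dimension at most three. The third holds for small $t_e$ by continuity.

At each end $v$ of the rectangle $c_e$, attach the square $(s,s')\mapsto a^v_sc_e(v,s')$ along its side $s=0$. The result is a small singular disk. Its boundary consists of the path $f|_e$, the two paths $s\mapsto a^v_sf(v)$, and a remaining arc, which avoids $\Xi$ by \eqref{avoid}. Parametrize the disk by $e\times[0,1]$ so that these are its bottom, its two sides and its top.

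The sides depend only on the vertices. The disks therefore fit together into a map $K\times[0,1]\to U_0$ close to the constant homotopy. Its projection $f'$ to $\Sigma$ has disjoint top and bottom. The image of $f'$ has Hausdorff dimension, and hence topological dimension, at most $2\le(k-1)-2$. By (T3), $U_0$ is a manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The distribution $S$ was constructed in subsection \ref{s:reg}. Let $x$ be regular. Its orbit is path connected, and Lemma \ref{plaque} shows that it is second countable and locally embedded. Lemma \ref{manifold} gives (i) for $k\ne4$. For $k=4$, apply this to the family $\P\cup\{\partial_{n+1}\}$ in $\R^{n+1}$, whose orbits are the products $\O^x\times\R$.

By (R3), each set $hZ$ with $h\in\Gamma$ is countably $\Ha^k$-rectifiable and has finite measure. In view of \eqref{inv}, this gives the first two assertions of (ii).

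Let $E$ be Lebesgue null. For each $h\in\Gamma$ and each frame, the set $\{(t,x):hF_tx\in E\}$ is null by Lemma \ref{flow}. Fubini's theorem, the area formula and \eqref{inv} give $\Ha^{k(x)}(E\cap\O^x)=0$ for a.e.\ $x$. Apply this to the set of nonregular points. For a.e.\ $x$ we find that $\Ha^k$-a.e.\ $y\in\O^x$ is regular, and then $T_y\O^x=S_y$ by Lemma \ref{plaque}. This completes (ii).

Conversely, let $E$ have positive measure. There are $k$, a $k$-frame $F$, and a set $E'\subset E$ of positive measure consisting of regular points at which \eqref{exp} holds with this frame. The case $k=0$ is immediate. Otherwise, for $y\in E'$ the image of $t\mapsto F_t^{-1}y$ has positive $\Ha^k$ measure, by degree. So this map has rank $k$ on a set of positive measure.

Make the change of variables $(t,x)=(t,F_t^{-1}y)$, which belongs to $\W^\times$, and differentiate $F_tF_t^{-1}y=y$. On a set of pairs $(t,x)$ of positive measure we obtain that $F_tx\in E$ and that $\partial_tF_tx$ has rank $k$. By invariance, $k(x)=k$ for almost all these pairs. The area formula gives $\Ha^{k(x)}(E\cap\O^x)>0$ for a set of $x$ of positive measure.
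\end{proof}

\begin{proof}[Proof of Corollary \ref{frob}]
Let $\phi_t=e^{tY_i}$. By Lemma \ref{flow} and the chain rule, for a.e.\ $x$ the functions $Y_j(\phi_tx)$ are absolutely continuous in $t$, and $M(t)=D\phi_t(x)$ solves $M'=DY_i(\phi_tx)M$. By a change of variables, $c_{ij}^l(\phi_tx)\det M(t)$ is locally integrable in $(t,x)$. Since $\det M$ is positive and continuous in $t$, the functions $c_{ij}^l(\phi_tx)$ are locally integrable in $t$ for a.e.\ $x$. The vectors $W_j=M^{-1}Y_j(\phi_tx)$ solve the linear system
\[
W_j'=M^{-1}[Y_i,Y_j](\phi_tx)=\sum_lc_{ij}^l(\phi_tx)W_l,
\]
so their span does not depend on $t$. Thus $P$ is invariant, and $S=P$.
\end{proof}

\section{Proof of sharpness}\label{s:sharp}

\paragraph{Notation.} Put $m=n-1\ge2$ and $\T^m=\R^m/\Z^m$. A smooth field $b:[0,1]\times\T^m\to\R^m$ is \emph{admissible} if it is divergence-free in $x$ and vanishes for $s\notin[1/4,3/4]$. We write $Db$ for its derivative in all the variables $(s,x)$, and $\phi_s$ for its flow starting at time zero. A point $x$ is \emph{aligned} if $D\phi_1(x)e_1\in\R e_1$.

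We shall perturb a field slightly, in the uniform norm, until almost every point is aligned.

\subsection{Aligning a fixed fraction of the points}

\begin{lemma}\label{align}
Given $M\ge1$, there are $c\in(0,1)$ and an integer $C_0\ge1$, depending only on $m$ and $M$, with the following property. Let $b$ be admissible with $|b|\le M$. Let $J\subset[1/4,3/4]$ be an interval of length $1/(2L)$ such that $|Db|\le L$ on $J\times\T^m$. For every open set $\Omega\subset\T^m$ and every $\e>0$ there are an admissible field $v$ and a compact set $K\subset\Omega$ such that:
\begin{itemize}
\item[(i)] $v$ has compact support in $\{(s,\phi_sx):s\in\operatorname{int}J,\ x\in\Omega\}$;
\item[(ii)] $|v|\le\e$ and $|Dv|\le C_0L$;
\item[(iii)] $|K|\ge c|\Omega|$, $|\partial K|=0$, and every point of $K$ is aligned for $b+v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s_0$ be the left endpoint of $J$, and put $\alpha=\phi_{s_0}$ and $\beta=\phi_{s_0}\phi_1^{-1}$. Fix $p\in\alpha(\Omega)$ and use it as the origin of local coordinates. Choose a rotation $R=e^A$, with $A$ skew-symmetric and $|A|\le\pi$, that takes the direction of $(\alpha_*e_1)(p)$ to that of $(\beta_*e_1)(p)$. Let $\Lambda$ be the affine map that sends $\alpha^{-1}p$ to $\beta^{-1}p$ and has linear part
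\[
D(\beta^{-1})(p)\,R\,D\alpha(\alpha^{-1}p).
\]
It preserves volume and the direction $\R e_1$. The local diffeomorphism $Q=\beta\Lambda\alpha^{-1}$ fixes $p$ and has derivative $R$ there. The formula
\[
Q_\theta(y)=e^{\theta A}\,\theta^{-1}R^{-1}Q(\theta y),\qquad0\le\theta\le1,
\]
defines a smooth local volume-preserving isotopy from the identity to $Q$. Its generator $u_\theta(y)=Ay+O(|y|^2)$ is divergence-free.

We cut off this generator. We have $u^i_\theta=\sum_j\partial_ja^{ij}$, where
\[
a^{ij}(y)=\int_0^1t^{m-2}\bigl(u^i_\theta(ty)y_j-u^j_\theta(ty)y_i\bigr)\,dt
\]
is antisymmetric. Fix $\chi\in C_c^\infty(B(0,1))$ equal to one on $B(0,1/2)$, and set $w^i_\theta=\sum_j\partial_j\bigl(\chi(y/r)a^{ij}\bigr)$. This field is divergence-free and supported in $B(p,r)$. For small $r$,
\begin{equation}\label{w}
|D_yw_\theta|\le C(m),\qquad|w_\theta|+|\partial_\theta w_\theta|=O(r),
\end{equation}
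and its flow agrees with $Q_\theta$ near $\overline{B(p,r/4)}$.

By Vitali's theorem, finitely many disjoint balls of this kind, compactly contained in $\alpha(\Omega)$, cover at least half of its measure. We can take them so small that the second quantity in \eqref{w} is as small as we wish. Let $w_\theta$ now denote the sum of the corresponding fields, and let $T_\theta$ be its flow.

Choose a smooth $\theta:[0,1]\to[0,1]$ that passes from $0$ to $1$ in the interior of $J$, with $|\theta'|\le4L$. Put $\psi_s=\phi_s\alpha^{-1}$ and
\[
v(s,\cdot)=\theta'(s)\,(\psi_s)_*w_{\theta(s)}.
\]
Then $v$ is admissible and (i) holds. The flow of $b+v$ is $\psi_sT_{\theta(s)}\alpha$. At time one it equals $\beta^{-1}T_1\alpha$, which is $\Lambda$ near $\alpha^{-1}\overline{B(p,r/4)}$. The union $K$ of these sets satisfies (iii) with $c=4^{-m}/2$.

On $J$ we have $|D_x\psi_s^{\pm1}|\le e^{1/2}$ and $|\partial_s\psi_s^{-1}|\le e^{1/2}M$. So the terms of $Dv$ that contain $D_yw$ are bounded by $C(m,M)L$. All the other terms, and $v$ itself, are bounded by $C(b,J)\sup(|w|+|\partial_\theta w|)$. This proves (ii).
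\end{proof}

\subsection{Iteration and controllability}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1. The iteration.} Write $x=(x_1,z)$ with $z\in\R^{m-1}$, and let $f_1,\dots,f_{m-1}$ be the standard basis of $\R^{m-1}$. Choose a smooth $1$-periodic curve $\gamma:\R\to\R^{m-1}$ that maps some interval $I_i$ homeomorphically onto $[-1,1]f_i$, for each $i$. Start with
\[
b_0(s,x)=\theta_0(s)\,(0,\gamma(x_1)),
\]
where $\theta_0\in C_c^\infty(1/4,3/4)$ has integral one. Put $M=1+\sup|b_0|$ and $\Omega_0=\T^m$. Choose an integer $L_0\ge\sup|Db_0|$, and let $L_j=(1+C_0)^jL_0$.

Suppose that $b_j$ and an open set $\Omega_j$ have been constructed, with $|Db_j|\le L_j$. Divide $[1/4,3/4]$ into $L_j$ equal intervals. Apply Lemma \ref{align} once in each interval, each time replacing the current open set $\Omega$ by $\Omega\setminus K$. The perturbations have disjoint time supports, so we obtain $b_{j+1}$ and $\Omega_{j+1}$ with
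\begin{equation}\label{round}
|Db_{j+1}|\le L_{j+1},\qquad|\Omega_{j+1}|\le e^{-cL_j}|\Omega_j|,\qquad|b_{j+1}-b_j|\le\e_j.
\end{equation}
The numbers $\e_j>0$ are at our disposal. We require
\begin{equation}\label{small}
e^{L_0}\sum_j\e_j\le\frac1{2m},\qquad
\min\{2\e_j,C_0L_jr\}\le2^{-j}\omega(r)\quad\text{for all }r>0.
\end{equation}
Then $|b_j|\le M$ throughout, and $b_j$ converges uniformly to a divergence-free field $b$ with modulus of continuity $O(\omega)$.

No perturbation changes a trajectory that starts outside the current set $\Omega$. Let $\widehat\Omega_j\subset[0,1]\times\T^m$ be the union of the $b_j$-trajectories starting in $\Omega_j$. These open sets decrease, $|\widehat\Omega_j|=|\Omega_j|$, and $|Db_i|\le L_j$ outside $\widehat\Omega_j$ for every $i$. By \eqref{round},
\[
\int e^{\lambda_0|Db_i|}\le e^{\lambda_0L_1}+\sum_{j\ge1}e^{\lambda_0L_{j+1}-cL_{j-1}}<\infty
\qquad\text{if }0<\lambda_0<\frac{c}{(1+C_0)^2}.
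\]
The bound is independent of $i$, so $b$ is a Sobolev field with $e^{\lambda_0|Db|}\in L^1$. Its flow $\phi_s$ is the uniform limit of the flows of the $b_j$, and preserves volume.

Let $A$ be the union of the interiors of all the sets $K$. It is open and has full measure. Near each trajectory starting in $A$, the field $b$ agrees with some $b_j$. Thus the flow is smooth there, and every point of $A$ is aligned for $b$.

\smallskip
\emph{Step 2. The vector fields.} Extend $b$ periodically in $s$, lift it to $\R^n$, and put $Y_1=\partial_s+b$. For a.e.\ $x$, all the points $\phi_jx=\phi_1^jx$, $j\in\Z$, lie in $A$. For these $x$ the flow is smooth near $(s,x)$ for every $s$, and we define
\[
S_{(s,\phi_sx)}=\Span\{Y_1,\ (0,D\phi_s(x)e_1)\}.
\]
This distribution has rank two and is invariant under the flow of $Y_1$. By alignment, $S=\Span\{\partial_s,\partial_{x_1}\}$ a.e.\ on the slabs $\dist(s,\Z)<1/4$.

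Let $\chi(s)\ge0$ be smooth, periodic, and positive exactly on these slabs. Exhaust $(1/4,3/4)\times A$, up to a null set, by disjoint open cubes compactly contained in it. For the $i$-th cube take a smooth function $\zeta_i$ that vanishes outside the cube and has $\partial_s\zeta_i\ne0$ a.e.\ inside. Let $W_i$ be the image of
\[
(\partial_{x_1}\zeta_i)\partial_s-(\partial_s\zeta_i)\partial_{x_1}
\]
under the volume-preserving map $(s,x)\mapsto(s,\phi_sx)$, extended periodically. If $\eta_i>0$ tend to zero fast enough, then
\[
Y_2=\chi(s)\partial_{x_1}+\sum_i\eta_iW_i
\]
is smooth and divergence-free. Its flow preserves each slab and the image of each cube. On each of these sets, $S$ agrees a.e.\ with the tangent distribution of a smooth foliation to which $Y_2$ is tangent. Hence the flow of $Y_2$ preserves $S$ too. Since $Y_1$ and $Y_2$ are independent a.e., we have $P=S$ a.e. This proves (i) and (ii).

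\smallskip
\emph{Step 3. There is only one orbit.} By Gronwall's inequality and \eqref{small},
\[
\bigl|\phi_1(x_1,z)-(x_1,z+\gamma(x_1))\bigr|\le\frac1{2m}.
\]
At integer values of $s$, the flow of $Y_2$ changes $x_1$ arbitrarily and fixes $z$. Start from $(0,x_1,z)$ and let $u\in[-1,1]^{m-1}$. For $i=1,\dots,m-1$ in turn, move $x_1$ to the point of $I_i$ where $\gamma=u_if_i$, and then follow $Y_1$ for unit time.

The final $z$-coordinate depends continuously on $u$ and lies within $1/2$ of $z+u$. By Brouwer's theorem it takes every value $z'$ with $|z'-z|\le1/2$. So all the points $(m-1,x_1',z')$ with $|z'-z|\le1/2$ lie in one orbit. As $z$ is arbitrary, the whole hyperplane $s=m-1$ lies in one orbit. Every trajectory of $Y_1$ meets this hyperplane, which proves (iii).

Finally, multiplying $Y_1$ by $\lambda_0/\lambda$ gives \eqref{E} for the prescribed $\lambda$ and does not affect (i)--(iii).
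\end{proof}

\end{document}
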